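\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathcal{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}

\title{\textbf{Network Decoding in Unknown Topologies:\\ Byzantine Broadcast Without Exponential Communication}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reliable communication in a network where each node knows only its neighbors, up to $f$ nodes are Byzantine, and no cryptography is available. Dolev showed in 1981 that vertex connectivity $2f+1$ is necessary and sufficient in this setting. His protocol and its successors need exponential communication in the worst case. We determine whether this is unavoidable. For $(2f+1)$-connected networks it is not: we give a deterministic, error-free, asynchronous broadcast protocol whose communication and computation are $n^{\operatorname{polylog} n}$ for every $f$. The protocol relies on \textit{decoding} at intermediate nodes. In contrast, if $2f+1$ disjoint paths are guaranteed only between the source and one receiver, a condition under which Dolev's protocol still works, then every protocol needs $2^{\Omega(f)}$ bits or rounds on networks with $O(f^2)$ nodes. This holds even for randomized synchronous protocols.
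\end{abstract}

\section*{Introduction}

Most protocols that tolerate Byzantine faults assume that any two participants can talk directly. In an incomplete network such channels must be simulated. When the topology is known, this is easy: one sends a message along $2f+1$ disjoint paths and takes a majority at the destination. This paper concerns the case where the topology is \textit{unknown}, so that any description of a path may itself be a forgery.

Dolev~\cite{Dol81,Dol82} proved that ignorance of the topology does not change the required connectivity. His protocol floods the message along all paths, recording the nodes that it visits, and the number of messages can be factorial in the size of the network. Maurer, Tixeuil and D\'efago~\cite{MTD} record sets instead of sequences, which still gives exponentially many messages. Bonomi, Farina and Tixeuil~\cite{BFT} identify these two protocols as the only solutions for the general model, and propose optimizations whose benefit is established by simulation; see also~\cite{BDFRT}. A polynomial message bound had been stated for the topology discovery protocol of~\cite{NT}, but its dissemination step was later reported not to guarantee delivery; see~\cite{Far}. If the range of the identifiers is known, one can enumerate all candidate sets of faulty nodes at a cost of $n^{O(f)}$ (Remark~\ref{rem:enum}).

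The same obstacle appears in related models. The agreement algorithms of Chlebus, Kowalski and Olkowski~\cite{CKO} use exponential communication unless messages can be authenticated. Hitron and Parter~\cite{HP} broadcast against $f$ adversarial \textit{edges} in a number of rounds that is exponential in $f$ on general graphs, with better bounds on expanders. The protocol of~\cite{SKRSS} for unknown networks uses signatures. To our knowledge, it has remained open whether exponential communication is inherent in Dolev's model.

We answer this question for both forms of the connectivity condition, and the two answers are different. If the whole network is $(2f+1)$-connected, then quasi-polynomial communication suffices (Theorem~\ref{thm:upper}). If only the source and the receiver are known to be joined by $2f+1$ disjoint paths, then exponential cost is necessary (Theorem~\ref{thm:lower}). We do not obtain a polynomial protocol in the first case. Our exponent is large, and we make no claim of practicality. As in~\cite{HP}, and unlike in~\cite{BFT}, we assume that the nodes know a bound on the identifiers.

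Our starting point is the work of Beemer, K\i l\i\c{c} and Ravagnani~\cite{BKR} on the capacity of coded networks. They show that when an adversary is restricted to part of a network, end-to-end decoding can be far from optimal, and the intermediate nodes should decode what they receive. Dolev's protocol is end-to-end, and his adversary is unrestricted. However, a short list of guesses always contains a set of nodes that the adversary does not control and that is adjacent to every honest node. Under this guess the adversary is restricted, and the guessed nodes can decode by majority. They must do so before they can verify anything, and some of them will be fooled. The main step of the proof shows that each such failure implicates many Byzantine nodes at once, so that only a few further guesses are needed.

Several other ingredients are borrowed. Sampling a set that avoids the faults is a standard technique, used for instance in~\cite{HP}. Discarding a set that contains both faulty and honest nodes resembles player elimination~\cite{HMP}. We also use the entropy method for random walks~\cite{BDKY}, Blackwell's potential argument~\cite{Bla}, and a covering argument in the style of Fischer, Lynch and Merritt~\cite{FLM}.

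Section~\ref{sec:problem} describes the model and states the results. Section~\ref{sec:structure} proves a structural property of highly connected graphs. In Section~\ref{sec:decode} we define and analyze the decoders, and in Section~\ref{sec:lists} we use them to spread short lists of candidate messages. Section~\ref{sec:decide} completes the protocol, Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:concl} lists some remaining questions.

\section{Problem Statement and Motivation}\label{sec:problem}

We begin with the model. We write $[n]=\{1,\ldots,n\}$ and assume $n\ge 2f+2$.

\begin{definition}
A \textbf{network} is a simple undirected graph $G$ whose nodes are identifiers from $[n]$, with a distinguished \textbf{source} $s$ holding a bit $m$. Each node knows $n$, $f$, $s$, its own identifier and those of its neighbors. A message sent on an edge arrives after an arbitrary finite delay, and the recipient knows which neighbor sent it.

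An omniscient and computationally unbounded adversary chooses the delays and controls a set $F$ of at most $f$ nodes, with $s\notin F$. The other nodes are \textbf{honest}. A protocol achieves \textbf{broadcast} if every honest node eventually outputs $m$, and outputs nothing else. Its \textbf{cost} is the worst-case total number of bits sent by honest nodes.
\end{definition}

Longer messages can be sent bit by bit. The following example shows where the exponential cost comes from.

\begin{example}\label{ex:path}
Consider the path from $s$ to $t$ in Figure~\ref{fig:path}. The node $u_{s,1}$ receives two accounts of what the source said, one from $u_{s,2}$ and one from $z_{s,2}$. Like the bottleneck vertex of the Diamond Network in~\cite{BKR}, it can see that they differ but cannot tell which one is right. If it passes on both, then $z_{s,1}$ can answer with two more, and $u_{s,0}$ has four. The number of accounts doubles at each step. The receiver might try to tell the relays which account it needs, but its requests can be multiplied in the same way.
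\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.5cm,
v/.style={circle,draw,inner sep=0pt,minimum size=2.2em},
g/.style={circle,draw,fill=black!15,inner sep=0pt,minimum size=2.2em}]
\node[v] (s) at (0,0) {$s$};
\node[v] (a2) at (1,0) {$u_{s,2}$};
\node[v] (a1) at (2,0) {$u_{s,1}$};
\node[v] (a0) at (3,0) {$u_{s,0}$};
\node[v] (b0) at (4,0) {$u_{t,0}$};
\node[v] (b1) at (5,0) {$u_{t,1}$};
\node[v] (b2) at (6,0) {$u_{t,2}$};
\node[v] (t) at (7,0) {$t$};
\node[g] (y2) at (1.4,1) {$z_{s,2}$};
\node[g] (y1) at (2.4,1) {$z_{s,1}$};
\node[g] (z1) at (4.6,1) {$z_{t,1}$};
\node[g] (z2) at (5.6,1) {$z_{t,2}$};
\draw (s)--(a2)--(a1)--(a0) (b0)--(b1)--(b2)--(t);
\draw[very thick] (a0)--(b0);
\draw[dashed] (y2)--(a1) (y1)--(a0) (z1)--(b0) (z2)--(b1);
\end{tikzpicture}
\caption{An honest path with Byzantine (shaded) neighbors.}\label{fig:path}
\end{figure}

Our first result says that this growth can be stopped when the whole network is well connected.

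\begin{theorem}\label{thm:upper}
There is a deterministic protocol that achieves broadcast in every $(2f+1)$-connected network at cost $2^{O(\log^{11} n)}$. The computation performed by each honest node obeys a bound of the same form.
\end{theorem}

Our second result says that it cannot be stopped on paths like the one in Figure~\ref{fig:path}. We prove it in the \textbf{synchronous} model, where in each round a node may send one non-empty bit string to each neighbor.

\begin{theorem}\label{thm:lower}
Let $f\ge2$, $K\ge 2f+1$, $L=\lfloor f/2\rfloor$ and $n=(K+1)(2L+2)$. Fix distinct $s,t\in[n]$, known to all nodes. Consider a synchronous, possibly randomized protocol that runs for $T$ rounds and sends at most $B$ bits over each edge with two honest ends. Suppose that $t$ outputs $m$ with probability at least $2/3$ whenever $s$ and $t$ are honest and are joined by $K$ internally disjoint paths. Then
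\[
B\log_2(4T+1)\ \ge\ \frac{2^L}{13K}.
\]
\end{theorem}

For $K=2f+1$ the right-hand side is $2^{\Omega(\sqrt n)}$. It stays exponential in $f$ for any $K$ polynomial in $f$, so a polynomial surplus of disjoint paths does not help.

\begin{remark}\label{rem:lock}
An asynchronous protocol of cost $Q$ produces its outputs within $Q+1$ rounds when run synchronously. Indeed, in one of these rounds no honest node sends anything. The adversary could stay silent from that round on, in which case no honest node would act again. Hence Theorem~\ref{thm:lower} applies to asynchronous protocols with $B=Q$ and $T=Q+1$.
\end{remark}

\begin{remark}\label{rem:enum}
The exponent in Theorem~\ref{thm:lower} is optimal up to a factor $O(\log n)$. For every set $F'\subseteq[n]\setminus\{s,t\}$ of size at most $f$, flood the source's bit while ignoring the neighbors in $F'$, each node forwarding each of the two values at most once. Let $t$ output the value that arrives for all $F'$. The wrong value does not arrive for $F'=F$, and the right one always arrives along a path avoiding $F\cup F'$. The cost is $n^{O(f)}$.
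\end{remark}

\section{Trusted Nodes and Short Random Paths}\label{sec:structure}

This section contains the graph theory behind Theorem~\ref{thm:upper}.

\begin{notation}
In Sections~\ref{sec:structure}--\ref{sec:decide} the network $G$ is $(2f+1)$-connected. We put $k=f+1$ and $H=G-F$, so that $H$ is $k$-connected. We also put
\[
\lambda=\lceil 8\ln n\rceil,\qquad \ell=12\lambda,\qquad h=\ell^2,\qquad
\omega=\left\lceil \frac{k}{2\ell^2}\right\rceil,\qquad D=20\ell^5 .
\]
\end{notation}

\subsection{Restricting the Adversary}

\begin{lemma}\label{lem:seed}
From $n$ and $f$ one can compute, in time $2^{O(\log^2 n)}$, a family $\mR$ of subsets of $[n]$ with the following property. For all $G$ and $F$, some member of $\mR$ is disjoint from $F$ and contains a neighbor in $H$ of every node of $H$.
\end{lemma}

\begin{proof}
Let $q$ be the least prime exceeding $4n$. For $\alpha,\beta\in\{0,\ldots,q-1\}$ define
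\[
R_{\alpha,\beta}=\{x\in[n] : (\alpha x+\beta \bmod q)<\lfloor q/(4k)\rfloor\},
\]
and let $\mR$ consist of all unions of at most $\ell$ such sets. For uniform $(\alpha,\beta)$, the events $x\in R_{\alpha,\beta}$ are pairwise independent and have a common probability $\delta\in[1/(8k),1/(4k)]$.

Let $Y$ consist of $k$ neighbors in $H$ of a given honest node. A fixed $x\in Y$ is the only element of $(Y\cup F)\cap R_{\alpha,\beta}$ with probability at least $\delta-2k\delta^2\ge\delta/2$. So $R_{\alpha,\beta}$ meets $Y$ and misses $F$ with probability at least $k\delta/2\ge1/16$. By averaging, for any non-empty set of honest nodes, some $R_{\alpha,\beta}$ misses $F$ and contains a neighbor of at least a sixteenth of them. We repeat this on the remaining nodes, and finish within $\ell$ steps because $n(15/16)^\ell<1$.
\end{proof}

From now on $R$ denotes a member of $\mR$ as in Lemma~\ref{lem:seed}. The elements of $R_H=R\cap V(H)$ are the \textbf{trusted} nodes. Any other element of $R$ is an unused identifier.

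\subsection{Joining the Trusted Nodes}

\begin{definition}\label{def:joined}
Two distinct trusted nodes $a,b$ are \textbf{joined} in a graph on $V(H)$ if this graph has a random $a$--$b$ path with at most $\ell$ edges that contains any given node outside $R$ with probability at most $\ell/k$. Put $H_0=H$. For $j\ge1$, let $H_j$ be obtained from $H$ by adding an edge between every two nodes that are joined in $H_{j-1}$.
\end{definition}

Adjacent trusted nodes are joined, so $H_{j-1}\subseteq H_j$. We will show that $h$ levels suffice to make all trusted nodes adjacent.

\begin{lemma}\label{lem:merge}
Suppose that $R_H$ is partitioned into $N\ge2$ cliques of $H_j$. Then at least $N/2$ of these cliques have an edge of $H_{j+1}$ to another one.
\end{lemma}

\begin{proof}
We construct a random walk on the cliques. For $x\in V(H)$, let $\eta(x)=x$ if $x$ is trusted, and let $\eta(x)$ be a trusted neighbor of $x$ otherwise. Write $[x]$ for the clique containing $\eta(x)$. For each clique $A$, take $k$ internally disjoint paths in $H$ from a node of $A$ to a trusted node outside $A$. On each path take the first edge $(x,y)$ with $[y]\ne A$, so that $[x]=A$. These $k$ edges are the \textit{exits} of $A$. A node outside $R$ lies on at most one exit of $A$.

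The \textit{gate} of an exit $(x,y)$ is $y$ itself if $y\notin R$, and a copy of $y$ private to this exit if $y\in R$. We form a bipartite graph by making each gate adjacent to $[y]$ and to all the cliques that have an exit with this gate. The exits of a clique have distinct gates. Hence every clique has degree at least $k$, every gate has degree at least $2$, and there are at most $2kN$ edges.

From a clique $A$, the walk picks a uniform adjacent gate and then a uniform clique other than $A$ adjacent to that gate. Let $M$ be its transition matrix. The walk is reversible with respect to the distribution $\nu$ proportional to the degrees, and $\nu(A)\ge1/(2N)$ for all $A$.

Fix a base node in each clique. An edge of the bipartite graph gives a walk with at most three edges in $H_j$, from the base node to $y$, either through $\eta(x)$ and $x$ or through $\eta(y)$. A step of the random walk thus gives a walk with at most six edges between base nodes. A node $z\notin R$ lies on it only if the chosen gate is $z$, or is the gate of the exit of $[z]$ that starts at $z$. From any current clique, this has probability at most $2/k$.

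Let $Z_0,Z_1,\ldots$ be the random walk started from $\nu$, and let $e_i=\Ent(Z_i\mid Z_0)$ be the conditional entropy in nats. By stationarity and the Markov property,
\[
e_i-e_{i-1}=I(Z_1;Z_i\mid Z_0)
=\mathbb{E}\,\KL\!\left(M^{i-1}(Z_1,\cdot)\,\big\|\,M^i(Z_0,\cdot)\right).
\]
Since $e_0=0$ and $e_\lambda\le\ln n$, this quantity is at most $1/8$ for some $i\in[\lambda]$. Call $A$ \textit{exceptional} if $M^i(A,\cdot)$ and $M^{i-1}(A',\cdot)$ have total variation distance greater than $1/2$ whenever $M(A,A')>0$. By Pinsker's inequality the divergence then exceeds $1/2$. So the exceptional cliques have $\nu$-measure at most $1/4$, and there are at most $N/2$ of them.

If $A$ is not exceptional, there is $A'\ne A$ such that $i$ steps from $A$ and $i-1$ steps from $A'$ can be coupled to end in the same clique with probability at least $1/2$. Condition on this event and concatenate the first walk with the reverse of the second. This gives a random walk in $H_j$ between the base nodes of $A$ and $A'$. It has at most $12\lambda=\ell$ edges, and it visits any given $z\notin R$ with probability at most $2\cdot2\lambda\cdot2/k\le\ell/k$. Erasing loops shows that the two base nodes are joined in $H_j$.
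\end{proof}

\begin{proposition}\label{prop:clique}
The trusted nodes form a clique of $H_h$. In particular, $H_h$ has diameter at most $3$.
\end{proposition}

\begin{proof}
In the situation of Lemma~\ref{lem:merge}, the graph induced by $H_{j+1}$ on $R_H$ has at most $3N/4$ components. Two trusted nodes with a common trusted neighbor are joined, so each further level halves the distances in this graph, rounding up. Since $1+\lceil\log_2 n\rceil\le\ell$, the components are cliques of $H_{j+\ell}$. We start from the partition into singletons and use $n(3/4)^\ell<1$. The last statement holds because every node of $H$ has a trusted neighbor.
\end{proof}

We also need to know which nodes an edge of $H_j$ depends on.

\begin{notation}\label{not:span}
For each $j\ge1$ and each edge $e$ of $H_j$ that is not in $H$, fix a random path in $H_{j-1}$ as in Definition~\ref{def:joined}. We call its possible values the \textbf{paths of $(j,e)$}. The \textbf{span} $S_j(e)$ of an edge $e$ of $H_j$ is defined recursively. If $e$ is in $H$, it consists of the two ends of $e$. Otherwise it is the union of the sets $S_{j-1}(e')$, where $e'$ ranges over the edges of the paths of $(j,e)$.

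By induction, $S_j(e)$ contains both ends of $e$ and induces a connected subgraph of $H$. Also by induction, if $e$ is not in $H$, then every node of $S_j(e)$ is within distance $j\ell$ of either end of $e$ in $H_{j-1}$.
\end{notation}

\section{Decoding at Intermediate Nodes}\label{sec:decode}

The nodes do not know the graphs $H_j$. In this section they try to build an analogue of them from whichever short paths respond.

\subsection{Decoded Links}

A \textbf{hypothesis} is a pair $\theta=(R',X)$ of subsets of $[n]$. One should think of $R'$ as a guess for $R$, and of $X$ as a set of suspects. Section~\ref{sec:lists} specifies when a node starts to \textbf{serve} $\theta$, that is, to run the procedure below. Once it has started, it never stops. All messages of the procedure are marked with $\theta$, and a node stores such messages until it serves $\theta$.

The procedure provides a \textbf{link} of each level $j\in\{0,\ldots,h\}$ for each ordered pair $(a,b)$ of distinct identifiers. The node $a$ can \textbf{post} on the link at most one value for each \textbf{tag}, and the \textbf{head} $b$ \textbf{accepts} at most one value for each tag. There are three kinds of links, and each end can tell locally which case applies.

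If $a$ and $b$ are neighbors, the link is \textbf{direct}: $a$ sends the level, tag and value over the edge, and $b$ accepts the first value that it receives for this level and tag. If they are not neighbors, $j\ge1$, and $a,b\in R'$, the link is \textbf{decoded}, as defined next. In all other cases nothing is sent or accepted.

\begin{definition}\label{def:link}
A \textbf{route} is a sequence $p=(x_0,\ldots,x_d)$ of distinct identifiers with $1\le d\le\ell$. We write $p^\circ=\{x_0,\ldots,x_d\}\setminus R'$. The decoded link $(a,b)$ of level $j$ operates as follows, where the links of a route are always taken at level $j-1$.
\begin{enumerate}[label=(\arabic*)]
\item To post a value with tag $\tau$, the node $a$ posts it with tag $(p,\tau)$ on the first link of every route $p$ from $a$ to $b$. An inner node of $p$ that accepts a value with this tag from its predecessor posts it, with the same tag, to its successor. If $b$ accepts it on the last link, we say that $p$ \textbf{delivers} the value with tag $\tau$.
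\item When $a$ starts to serve $\theta$, it posts the value $0$ with a special tag, the \textbf{probe}.
\item The node $b$ keeps a list of routes, initially empty. Suppose that $p$ delivers a probe while the list has fewer than $\omega$ entries. If $p^\circ$ is disjoint from $X$ and from $\tilde p^\circ$ for every listed route $\tilde p$, then $b$ appends $p$. If $p^\circ=\emptyset$, it appends enough copies of $p$ to reach $\omega$ entries. A list with $\omega$ entries is a \textbf{bundle}.
\item Once it has a bundle, $b$ accepts a value with tag $\tau$ if more than $\omega/2$ entries have delivered this value with tag $\tau$.
\end{enumerate}
The \textbf{footprint} of a bundle is the union of the sets $p^\circ$ over its entries.
\end{definition}

A \textbf{chain} is a sequence of at most $D+1$ distinct identifiers, with a level for each consecutive pair. It thus describes a sequence of at most $D$ links. A chain may consist of a single node.

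\subsection{When Decoding Fails}

In this subsection we fix an execution and a hypothesis $\theta=(R,X)$ whose first entry is the correct guess. Statements such as ``$b$ serves $\theta$'' mean that the event happens at some time. The adversary may be able to fill many bundles with its own routes, since $\omega$ is typically much smaller than $f$.

\begin{definition}
A direct link is \textbf{good} if both ends are honest and serve $\theta$. Now consider a decoded link whose head is honest, serves $\theta$, and completes a bundle. The link is \textbf{good} if more than $\omega/2$ entries of the bundle consist of good links only, and it is \textbf{bad} otherwise. The bundle is \textbf{corrupted} if at least $\omega/2$ of its entries contain a node of $F$. A chain is \textbf{good} if all its links are good.
\end{definition}

A link can be neither good nor bad, for example if its bundle is never completed.

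\begin{lemma}\label{lem:links}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item The ends of a good link are honest and serve $\theta$. Its head accepts exactly the tagged values that are posted on it.
\item The footprint of a corrupted bundle has at most $\omega\ell$ elements, and at least $\omega/2$ of them lie in $F\setminus X$.
\item If $b$ is the head of a bad link of level $j$, then a good chain with at most $j\ell$ links leads to $b$ from an honest node holding a corrupted bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on the level: a route of good links delivers exactly what is posted, and such routes form a strict majority of the bundle. Part (ii) holds because $F\cap R=\emptyset$, and the sets $p^\circ$ in a bundle are disjoint from each other and from $X$.

We prove (iii) by induction on $j$. If the bundle of the link is corrupted, we take the chain consisting of $b$. Otherwise some entry $p$ avoids $F$ and has a link that is not good. Let $(x,y)$ be the last such link. The route $p$ delivered a probe and its later links are good. By (i), the node $y$ is honest, serves $\theta$, and accepted a value on $(x,y)$. If this link were direct, then $x\notin F$ would be an honest node that sent a message marked with $\theta$, and the link would be good. So it is a decoded link with a completed bundle, and hence a bad link of level $j-1$. We apply the induction hypothesis to $y$, continue along $p$, and erase loops.
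\end{proof}

The next result is the core of the paper. An edge of $H_j$ need not give a good link, because its paths may run through $X$ or be displaced by Byzantine routes. Nevertheless, a short chain either replaces the edge or reaches evidence against the adversary.

\begin{proposition}\label{prop:dichotomy}
Let $ab$ be an edge of $H_j$, where $j\le h$. Suppose that $|X|\le2\ell f$ and that every node of $S=S_j(ab)$ serves $\theta$. Then there is a good chain that ends at $b$ and starts either at $a$ or at an honest node holding a corrupted bundle.
\end{proposition}

\begin{proof}
An \textit{item} is a pair $(i,e)$ occurring in the recursive definition of $S$, including $(j,ab)$ itself. It \textit{works} if the links of level $i$ in both directions of $e$ are good. Every item with $e$ in $H$ works. We may assume that $(j,ab)$ does not work.

Let $\Gamma$ be the graph on $S$ formed by the edges of $H$ inside $S$ and the edges of the items that work. It is connected, and each of its edges carries a good link in both directions. Call a set of nodes \textit{blocked} if it contains the head of a bad link or at least $k/(2\ell)$ elements of $X$.

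\smallskip
\underline{Claim 1}: If an item $(i,e)$ does not work and $y$ is an end of $e$, then the ball $W$ of radius $i\ell$ around $y$ in $\Gamma$ is blocked.

We use induction on $i$. Note that $e$ is not in $H$, so $i\ge1$. Suppose that some path of $(i,e)$ has an edge $e'$ for which $(i-1,e')$ does not work. Then we follow this path from $y$ to the first such edge and apply the induction hypothesis there.

Otherwise all paths of $(i,e)$ lie in $W$ and consist of good links of level $i-1$ in both directions. Let $(u,v)$ be an orientation of $e$ whose link of level $i$ is not good. This link is decoded. If it is bad, we are done. If not, then $v$ never completes its bundle, although every path of $(i,e)$ delivers a probe. Let $Y$ be the union of the sets $p^\circ$ over the routes that $v$ ever lists for this link. Then $|Y|\le(\omega-1)\ell\le k/(2\ell)$. Each path $p$ of $(i,e)$ was either rejected, or listed with $p^\circ\ne\emptyset$. In both cases $p^\circ$ meets $(X\cap W)\cup Y$. A union bound for the random path gives
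\[
1\le\frac{\ell}{k}\,\bigl(|X\cap W|+|Y|\bigr),
\]
so $|X\cap W|\ge k/(2\ell)$. This proves Claim 1.

\smallskip
\underline{Claim 2}: If $(i,e)$ is an item and $z\in S_i(e)$, then $z$ is within distance $i\ell$ in $\Gamma$ of an end of $e$ or of an end of an item that does not work.

This is clear if $e$ is in $H$. Otherwise $z\in S_{i-1}(e')$ for an edge $e'$ of some path of $(i,e)$. By induction, within $(i-1)\ell$ steps we reach an end of an item that does not work, or an end of $e'$. In the second case we follow the path until we reach an end of $e$ or an edge whose item does not work. This takes at most $\ell$ more steps, proving Claim 2.

\smallskip
Since $(j,ab)$ does not work, the two claims show that every ball of radius $r=2h\ell=2\ell^3$ in $\Gamma$ is blocked. Take a shortest path between $b$ and $a$ in $\Gamma$. If it has at most $4\ell^2(2r+1)\le D$ edges, it gives a good chain from $a$ to $b$. Otherwise consider its nodes at distance $c(2r+1)$ from $b$, for $c=0,\ldots,4\ell^2$. The balls of radius $r$ around them are disjoint. Since $|X|<2\ell k=4\ell^2\cdot k/(2\ell)$, one of these balls contains the head of a bad link. By Lemma~\ref{lem:links}(iii), and after erasing loops, we obtain a good chain to $b$ from an honest node holding a corrupted bundle. Its number of links is at most
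\[
h\ell+r+4\ell^2(2r+1)=16\ell^5+3\ell^3+4\ell^2\le D. \qedhere
\]
\end{proof}

\section{Spreading Short Lists}\label{sec:lists}

To use Proposition~\ref{prop:dichotomy}, a node must get other nodes to serve its hypotheses. This appears circular, since it is again a communication problem. We resolve it by letting each node serve many hypotheses, but listen only under the few that it has formed itself.

A node \textbf{sends a value along a chain} $\gamma$, under $\theta$ and with a \textbf{label} $\sigma$, by posting it with tag $(\gamma,\sigma)$ on the first link. Each inner node that serves $\theta$ reposts what it accepts with this tag from its predecessor. The chain \textbf{delivers} the value if the last node accepts it. A chain with one node delivers at once.

Every node has the same set of memory \textbf{addresses}, each of which is written at most once. The addresses of depth $0$ are its \textbf{own cells}, which are of two types.
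\begin{itemize}
\item The \textbf{hypothesis cells} form a forest with one root for each $R'\in\mR$. A cell $c$ at distance less than $4\ell^2$ from its root has a child $(c,\gamma,j,a)$ for every chain $\gamma$, level $j$ and identifier $a$.
\item There are $2n^5$ \textbf{query cells}, whose use is explained in Section~\ref{sec:decide}.
\end{itemize}
For $0\le d<h\ell$, an address of depth $d+1$ is a triple $\langle c,\gamma,\sigma\rangle$, where $c$ is a hypothesis cell, $\gamma$ is a chain, and $\sigma$ is an address of depth $d$.

Each honest node $v$ starts by writing $(R',\emptyset)$ in the root for $R'$, for all $R'\in\mR$. It then applies each instance of the following rules once, as soon as its conditions hold.
\begin{enumerate}[label=(\Alph*)]
\item\label{r:serve} It serves every hypothesis stored at any of its addresses.
\item\label{r:send} Under every hypothesis that it serves, it sends the following along every chain starting at $v$. First, it sends the footprint of each bundle that it has completed under this hypothesis, with label $(j,a)$ for the link $(a,v)$ of level $j$. Second, it sends the content of each written address $\sigma$ of depth less than $h\ell$, with label $\sigma$.
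\item\label{r:child} Suppose that its hypothesis cell $c$ is not a leaf and holds $(R',X)$. If, under this hypothesis, a chain $\gamma$ delivers to $v$ a set $Z\subseteq[n]$ with label $(j,a)$, then $v$ writes $(R',X\cup Z)$ in the cell $(c,\gamma,j,a)$.
\item\label{r:copy} If, under the hypothesis in its cell $c$, a chain $\gamma$ delivers to $v$ a value labeled with an address $\sigma$ of depth less than $h\ell$, then $v$ writes this value at $\langle c,\gamma,\sigma\rangle$.
\end{enumerate}

Many addresses may be filled with forgeries. We only need the true values to appear among them.

\begin{proposition}\label{prop:lists}
If $u$ and $v$ are honest, then every value written in an own cell of $u$ is eventually stored at some address of $v$.
\end{proposition}

\begin{proof}
Say that $b$ \textit{hears} $a$ if some hypothesis cell of $b$ holds a hypothesis $(R,X)$ under which there is a good chain from $a$ to $b$. In this case, by rules~\ref{r:send} and~\ref{r:copy} and Lemma~\ref{lem:links}(i), every value that $a$ stores at depth $d<h\ell$ is stored by $b$ at depth $d+1$. By Proposition~\ref{prop:clique}, it suffices to show for all $j\le h$ that the ends of every edge of $H_j$ hear each other. We use induction on $j$.

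The ends of an edge of $H$ both hold $(R,\emptyset)$, so they hear each other over direct links. Now let $ab$ be an edge of $H_j$ that is not in $H$. Every node of $S_j(ab)$ is within distance $h\ell$ of $b$ in $H_{j-1}$; see Notation~\ref{not:span}. By the induction hypothesis and rule~\ref{r:serve}, every node of $S_j(ab)$ therefore serves every hypothesis that $b$ ever writes in a hypothesis cell.

Among the hypothesis cells of $b$, consider those at some distance $d$ from their root that hold a hypothesis $(R,X)$ with
\begin{equation}\label{eq:inv}
|X|\le d\omega\ell \qquad\text{and}\qquad |X\cap F|\ge d\omega/2 .
\end{equation}
The root for $R$ is such a cell. Choose one with $d$ maximal. The second inequality gives $d\le2f/\omega<4\ell^2$, so the cell is not a leaf, and the first then gives $|X|\le2\ell f$. Hence Proposition~\ref{prop:dichotomy} applies to $(R,X)$.

Suppose that the resulting chain starts at an honest node holding a corrupted bundle. Then it delivers the footprint $Z$ of this bundle, and $b$ writes $(R,X\cup Z)$ in a child cell by rule~\ref{r:child}. By Lemma~\ref{lem:links}(ii) this child satisfies~\eqref{eq:inv} with $d+1$ in place of $d$, contradicting maximality. So the chain starts at $a$, and $b$ hears $a$. By symmetry, $a$ hears $b$.
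\end{proof}

\section{The Broadcast Protocol}\label{sec:decide}

As in~\cite{MTD}, a node will output a bit once it has received it along a family of paths that no $f$ nodes can meet. Thanks to Proposition~\ref{prop:lists}, it can now ask for the paths that it needs.

Put $J=n^5$. A \textbf{query} is a pair $(\mu,w)$, where $\mu\in\{0,1\}$ and $w\in\{0,\ldots,kJ\}^n$. The weight of a set $P\subseteq[n]$ is $w(P)=\sum_{x\in P}w_x$. We add two rules to those of Section~\ref{sec:lists}. Their messages are marked with the query, and are stored by the recipient until the query appears at one of its addresses.
\begin{enumerate}[label=(\Alph*),start=5]
\item\label{r:flood} A node does the following for every query $(\mu,w)$ stored at one of its addresses. The source sends $\emptyset$ to all its neighbors if $\mu=m$, and does nothing else. Any other node, on receiving a set $P$ from a neighbor $x$, \textbf{records} the set $(P\cup\{x\})\setminus\{s\}$. It sends the recorded set to all its neighbors if this set is lighter than every set that it previously recorded for the query.
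\item\label{r:ask} For each $\mu\in\{0,1\}$ separately, each node $v\ne s$ tries to select sets $P_1,\ldots,P_J$. Having selected $i<J$ sets, it lets $c_x$ be the number of them that contain $x$ and puts
\[
w_x=\max\{0,\,kc_x-i\}\qquad\text{for } x\in[n].
\]
It writes $(\mu,w)$ in a fresh query cell, and waits until it has recorded for this query a set $P_{i+1}$ with $k\,w(P_{i+1})\le w([n])$. After selecting $J$ sets, it outputs $\mu$.
\end{enumerate}
The source outputs $m$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an honest node $v\ne s$. We first show that it outputs $m$. By Proposition~\ref{prop:lists}, every honest node applies rule~\ref{r:flood} to each query $(m,w)$ written by $v$. Among $k$ internally disjoint $s$--$v$ paths in $H$, there is one whose inner nodes have total weight at most $w([n])/k$. By induction along this path, each node after $s$ records and sends a set whose weight is at most that of the inner nodes before it. So $v$ finds $P_{i+1}$ for every $i<J$, and outputs $m$.

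Next, suppose that $v$ outputs $\mu\ne m$. The source sends nothing for queries with this bit. By induction on time, every set recorded for such a query by an honest node meets $F$. Let $w^{(i)}$ be the vector defined in rule~\ref{r:ask} after $i$ selections, for $0\le i\le J$, and let $\Delta=k\mathbf 1_{P_{i+1}}-\mathbf 1$. Then $0\le w^{(i+1)}_x\le|w^{(i)}_x+\Delta_x|$ for all $x$. Moreover $\langle w^{(i)},\Delta\rangle\le0$ by the choice of $P_{i+1}$. Therefore
\[
\|w^{(i+1)}\|_2^2\le\|w^{(i)}\|_2^2+nk^2 ,
\]
and at the end $c_x\le J/k+\sqrt{nJ}$ for all $x$. Since every selected set meets $F$,
\[
J\le\sum_{x\in F}c_x\le\frac{fJ}{k}+f\sqrt{nJ}.
\]
As $k=f+1$, this gives $J\le nk^2f^2<n^5$, a contradiction.

It remains to bound the cost. Honest nodes discard malformed messages, so all values have $O(n\log n)$ bits. There are $2^{O(D\log n)}=2^{O(\log^6 n)}$ chains. The forest has height $4\ell^2$, so there are $2^{O(\log^8 n)}$ own cells. Addresses have depth at most $\ell^3$, so there are $2^{O(\log^{11}n)}$ of them. Whatever the adversary does, this bounds the number of hypotheses and queries that a node handles.

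A tag consists of at most $h$ routes, followed either by the probe or by a chain and a label. So there are $2^{O(\log^{11}n)}$ tags. A node posts at most once for each hypothesis, link and tag. For each query, it sends at most $nkJ+1$ sets to each neighbor. The cost is therefore at most some $Q=2^{O(\log^{11}n)}$. Finally, a node can stop reading from any neighbor that has sent it more than $Q$ bits, since this neighbor is not honest. Its computation is then polynomial in $Q$.
\end{proof}

We obtain the same improvement for Byzantine agreement, under the conditions that Dolev~\cite{Dol81} proved necessary.

\begin{corollary}
Let $n>3f$. In synchronous $(2f+1)$-connected networks with node set $[n]$ and unknown topology, binary Byzantine agreement can be solved deterministically with $2^{O(\log^{11}n)}$ bits and rounds.
\end{corollary}

\begin{proof}
On the complete network with $n>3f$, there is a deterministic agreement protocol with $f+1$ rounds and polynomial communication~\cite{GM}. Pad its messages to a fixed length. Transmit each bit by a separate run of Theorem~\ref{thm:upper}, with its sender as the source, stopped after $Q+1$ rounds. By Remark~\ref{rem:lock}, bits of honest senders arrive correctly. If the sender is faulty, the cost bound still holds, and the recipient uses its first output, or $0$ if there is none. This is a behavior that the sender could also have on the complete network.
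\end{proof}

\section{A Cut-Set Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. A single network with one bit to transmit has no useful bottleneck. We therefore glue many networks together along their central edges and apply a cut-set argument to the result.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the graph made of $K$ paths as in Figure~\ref{fig:path}, all sharing the same shaded nodes. Formally, its nodes are $s$, $t$, and
\[
u^c_{\varepsilon,i}\quad(0\le i\le L),\qquad z_{\varepsilon,i}\quad(1\le i\le L),
\qquad\text{where } c\in[K],\ \varepsilon\in\{s,t\}.
\]
For each $c$ there is a \textit{central} edge between $u^c_{s,0}$ and $u^c_{t,0}$. For $i\in[L]$, the node $u^c_{\varepsilon,i-1}$ is adjacent to $u^c_{\varepsilon,i}$ and to $z_{\varepsilon,i}$. Finally, $u^c_{\varepsilon,L}$ is adjacent to $\varepsilon$. This graph has $n$ nodes and $K$ internally disjoint $s$--$t$ paths. Let $\Pi$ be the set of its bijective labelings by $[n]$ in which $s$ and $t$ keep their identifiers. Each $\pi\in\Pi$ gives a network $G_\pi$, in which we declare the $2L\le f$ nodes $z_{\varepsilon,i}$ faulty.

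Let $g_{c,i}$ be the permutation of the nodes that exchanges $u^c_{s,i}$ with $z_{s,i}$, and $u^c_{t,i}$ with $z_{t,i}$. For fixed $c$, these $L$ commuting involutions generate a group of order $2^L$ that acts freely on $\Pi$. Write each of its orbits as $O=\{\pi_x : x\in\{0,1\}^L\}$, where $\pi_x=\pi_0\circ\prod_i g_{c,i}^{x_i}$.

We build a graph $\widehat G$ in which identifiers may repeat. For each $\pi\in\Pi$, it has nodes $s_\pi$ and $t_\pi$ with identifiers $s$ and $t$. For each $c$ and each orbit $O$ of the corresponding group, it has two complete binary trees of depth $L$, one for each $\varepsilon\in\{s,t\}$, whose roots are joined by a central edge. In the tree for $\varepsilon$, the node $y\in\{0,1\}^i$ has identifier $\pi_x(u^c_{\varepsilon,i})$, where $x$ is any extension of $y$. This does not depend on the extension. The leaf $x$ is adjacent to $\varepsilon_{\pi_x}$.

Fix $\pi\in\Pi$. For each $c$, write $\pi=\pi_x$ in its orbit, and map $u^c_{\varepsilon,i}$ to the node $(x_1,\ldots,x_i)$ of the corresponding tree. Map $s$ and $t$ to $s_\pi$ and $t_\pi$. This identifies the honest part of $G_\pi$ with an induced subgraph of $\widehat G$, preserving identifiers. The only edges leaving this subgraph go from the image of $u^c_{\varepsilon,i-1}$ to its other child. That child has identifier $\pi(g_{c,i}(u^c_{\varepsilon,i}))=\pi(z_{\varepsilon,i})$. So these edges correspond exactly to the edges between honest and faulty nodes of $G_\pi$.

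Give the nodes $s_\pi$ independent uniform bits $m_\pi$, and let all nodes of $\widehat G$ run the protocol, each with its own coins. The faulty nodes of $G_\pi$ can simulate all of $\widehat G$ outside the subgraph above. Hence the output $\hat m_\pi$ of $t_\pi$ equals $m_\pi$ with probability at least $2/3$. By Fano's inequality, $I(m_\pi;\hat m_\pi)\ge1-h_2(1/3)>1/13$ bits, where $h_2$ is the binary entropy function.

There are $K|\Pi|/2^L$ central edges in $\widehat G$, and they separate all the nodes $s_\pi$ from all the nodes $t_\pi$. Each of them has two honest ends in some $G_\pi$, so it carries at most $B$ bits. Listing the round, direction and value of each bit shows that it has at most $(4T+1)^B$ possible transcripts. The outputs are determined by these transcripts and by the coins on the receivers' side, which are independent of the bits $m_\pi$. Since the $m_\pi$ are independent of each other,
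\[
\frac{|\Pi|}{13}\le\sum_{\pi\in\Pi} I(m_\pi;\hat m_\pi)
\le I\bigl((m_\pi)_\pi;(\hat m_\pi)_\pi\bigr)
\le\frac{K|\Pi|}{2^L}\,B\log_2(4T+1).
\]
Rearranging gives the theorem.
\end{proof}

\section{Conclusions and Future Research Directions}\label{sec:concl}

Whether Byzantine-tolerant communication in an unknown network needs exponential cost depends on the connectivity of the relays. In a $(2f+1)$-connected network they can decode, and the cost drops to quasi-polynomial. If only the source and the receiver are well connected, no protocol avoids a cost exponential in $f$. The two conditions are equally good for feasibility, and both allow polynomial cost when the topology is known. Three questions remain.
\begin{enumerate}
\item Is polynomial cost possible in $(2f+1)$-connected networks? We have not optimized the exponent in Theorem~\ref{thm:upper}, but our method enumerates routes of logarithmic length and cannot reach a polynomial bound in its present form.
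\item Can the assumption that the nodes know a bound on the identifiers be removed from Theorem~\ref{thm:upper}?
\item The networks of Section~\ref{sec:lower} have at least order $f^2$ nodes. What is the cost of transmission from $s$ to $t$ when $f$ is much larger than $\sqrt n$?
\end{enumerate}

\end{document}
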